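\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ph}{\varphi}
\newcommand{\Pa}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Lapidus' conjecture in the plane]{Lapidus' conjecture for planar self-similar sets without straight sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus conjectured that a self-similar set of non-integer dimension with the open set condition is Minkowski measurable if and only if it is non-lattice. We prove this for planar sets that contain no line segment, and for connected planar sets that contain no segment of the boundary of their convex hull, provided the similarities have algebraic coefficients or a finite rotation group. The periodic function given by renewal theory is shown to be not even smooth.
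\end{abstract}
\maketitle

\section{Introduction}

The renewal theorems of S.~P.~Lalley \cite{Lalley}, and their extension to infinite alphabets by M.~Kesseb\"ohmer and S.~Kombrink \cite{KK}, yield a limit in the non-lattice case and a periodic function in the lattice case. They do not tell whether that function is constant. For the volume of parallel sets this is the open half of a conjecture of M.~L.~Lapidus \cite[Conj.~3]{Lapidus}. In the form given in \cite{KPW}, it says that a self-similar set of non-integer dimension which satisfies the open set condition is Minkowski measurable if and only if it is non-lattice.

D.~Gatzouras \cite{Gatzouras} proved that non-lattice sets are Minkowski measurable. On the line, the converse was completed by S.~Kombrink and S.~Winter \cite{KW}, after \cite{Falconer,LvF}. In the plane it has been proved when the parallel volume in a generator is piecewise polynomial \cite{KPW}, and for some explicit families of Cantor dusts \cite{FL1,FL2}.

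Our main result, Thm.~\ref{thm:main} in Sec.~\ref{sec:main}, proves the converse for planar sets which contain no line segment, and for connected planar sets without a straight side. We assume that the similarities have algebraic coefficients or that their linear parts generate a discrete group. Beyond the open set condition, nothing is assumed about the way in which the pieces meet. In particular, they may meet in infinitely many relative positions, and the complement may have infinitely many non-similar components. This falls short of the whole planar conjecture, and Rem.~\ref{rem:open} says what is left.

The proof combines two theorems.
\begin{enumerate}
\item If the number of local configurations of pieces grows subexponentially with the level, then the periodic function is not smooth (Thm.~\ref{thm:subexp}). This holds for all planar lattice sets of non-integer dimension.
\item For the sets above, exponential growth of this number forces a bottleneck in the complement (Thm.~\ref{thm:rigid}). A bottleneck also destroys smoothness.
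\end{enumerate}

The idea of looking for a failure of smoothness comes from \cite{KW,FL2}, where one singularity is exhibited. In general singularities may cancel, so we use instead a convexity property of the volume between them. Our description of unions of discs is classical, see \cite{Edels}, and Lem.~\ref{lem:critical} is a quantitative form of arguments of S.~Ferry and J.~Fu \cite{Ferry,Fu}. The local configurations are built from the neighbour maps of \cite{BG}, and are localised as in \cite{Schief}. Adding up many small displacements of pieces is an idea known from \cite{Tetenov,FHOR}, where weak separation fails. Here the open set condition holds, and the displacements come from a counting argument.

\section{Parallel volumes in the lattice case}\label{sec:volume}

Sec.~\ref{sec:patches} contains the notation and what we need from renewal theory. In Sec.~\ref{sec:finite} we describe parallel sets of finite sets, by which we approximate the attractor. Sec.~\ref{sec:necks} and \ref{sec:subexp} each give an obstruction to smoothness.

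\subsection{Self-similar sets and their patches}\label{sec:patches}

Let $S_1,\dots,S_N$, $N\ge2$, be contracting similarities of $\R^2$ with ratios $r_i$ and attractor $F$. We assume the open set condition throughout. By \cite{Schief} there is a bounded open set $O$ with $O\cap F\neq\emptyset$ such that the sets $S_iO$ are disjoint subsets of $O$. We have $F\subset\overline O$, and the dimension $D$ of $F$ satisfies $\sum r_i^D=1$. Let $V(\e)$ be the area of $\{x\mid\dist(x,F)\le\e\}$. The set $F$ is \emph{Minkowski measurable} if $\e^{D-2}V(\e)$ has a positive finite limit as $\e\to0$.

Except in Cor.~\ref{cor:iff}, the system is \emph{lattice}. That is, $r_i=r^{k_i}$ for some $r\in(0,1)$ and positive integers $k_i$ with greatest common divisor one. Put $k=\max k_i$ and $b=1/r$. After a translation and a rational homothety, $S_1(0)=0$ and $\operatorname{diam}F\le1$. Closed discs are denoted by $B(x,\rho)$, and $B_\rho=B(0,\rho)$. The positive constants $c,C,\kappa$ may change from line to line.

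For a word $w=w_1\cdots w_j$ put $S_w=S_{w_1}\circ\dots\circ S_{w_j}$ and $k_w=\sum_i k_{w_i}$. Let $L_w$ be the linear part of $S_w$, and call $F_w=S_wF$ a \emph{piece}. In complex notation $L_w$ is $z\mapsto\lambda z$ or $z\mapsto\lambda\bar z$, where $\lambda$ is a product of the $N$ given multipliers and their conjugates. So the number of maps $L_w$ with $|w|\le n$ is polynomial in $n$.

Let $\Lambda_n$ be the set of words $w$ with $k_w\ge n$ which have no proper prefix with this property. By the open set condition, a disc of radius $\rho r^n$ meets at most $C(\rho)$ pieces $F_w$ with $w\in\Lambda_n$, see \cite{Hutchinson}.

Fix $R=100\,b^{k+1}/(1-r)$. Then $S_iB_\rho\subset B_\rho$ for $\rho\ge R-1$. Fix a word $v_0$ with $S_{v_0}B_R\subset O$, and call a word \emph{inner} if it contains $v_0$ as a subword. For inner $v$ we have $S_vB_R\subset O$.

\begin{defn}
The \emph{patch} of a word $v$ is
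\[
\Pa(v)=\{S_v^{-1}S_w\mid w\in\Lambda_{k_v},\ F_w\cap S_vB_R\ne\emptyset\}.
\]
Let $\pp(n)=\#\{\Pa(v_0u)\mid |u|\le n\}$. The system is of \emph{subexponential type} if $\liminf_n n^{-1}\log\pp(n)=0$.
\end{defn}

We identify the elements of a patch with the corresponding words. Patches have at most $m$ elements, for some constant $m$. Every word in $\Pa(vu)$ has a prefix in $\Pa(v)$, its \emph{ancestor}, of which it is a \emph{descendant}. So $\Pa(vu)$ is determined by $\Pa(v)$ and $u$. Pieces whose words are incomparable with $v'$ miss $S_{v'}O$, and therefore
\begin{equation}\label{eq:reset}
\Pa(v'v_0u)=\Pa(v_0u)\qquad\text{for all words }v',u.
\end{equation}

The discrete renewal theorem gives, for large $n$,
\begin{equation}\label{eq:count}
\#\{w\mid k_w=n\}\ge cr^{-nD},\qquad \#\Lambda_n\le Cr^{-nD}.
\end{equation}
Under the Bernoulli measure with weights $r_i^D$, a long string of letters avoids $v_0$ with exponentially small probability. Hence, for $\ell\le n$,
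\begin{equation}\label{eq:old}
\#\{v\in\Lambda_n\mid v\text{ is not of the form }v'v_0u\text{ with }k_u\le\ell\}\le Cr^{-nD}\ee^{-\kappa\ell}.
\end{equation}

\begin{lem}[cf.\ \cite{Gatzouras}]\label{lem:renewal}
There is a continuous function $W\colon(0,\infty)\to(0,\infty)$ with $W(r\e)=r^{2-D}W(\e)$ such that, locally uniformly in $\e$,
\[
r^{n(D-2)}V(r^n\e)=W(\e)+O(\ee^{-\kappa n}).
\]
In particular, $F$ is Minkowski measurable if and only if $\e^{D-2}W(\e)$ is constant.
\end{lem}

\begin{proof}
Let $r^{n+1}<\e\le r^n$, and let $x$ be within $\e$ of $F_i$ and of $F_j$, $j\neq i$. Then $x$ is within $\e$ of a piece $F_{iw}$ with $iw\in\Lambda_n$. The word $w$ is not inner, since otherwise $S_{iw}B_R$ would lie in $S_iO$ and miss $F_j$. By \eqref{eq:old}, such points $x$ have area $O(\e^{2-D}\ee^{-\kappa n})$.

It follows that $Z_n=r^{n(D-2)}V(r^n\e)$ satisfies $Z_n=\sum_i r_i^DZ_{n-k_i}+O(\ee^{-\kappa n})$, locally uniformly in $\e>0$. The polynomial $1-\sum_i r_i^Dz^{k_i}$ has a simple zero at $1$ and no other zero in the closed unit disc. So $Z_n$ converges exponentially fast. The limit is positive by \eqref{eq:count} and the bounded overlap of pieces.
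\end{proof}

\subsection{Parallel sets of finite sets}\label{sec:finite}

Let $A\subset\R^2$ be finite, let $d=\dist(\cdot,A)$, and let $\Pi(x)$ be the set of points of $A$ nearest to $x$. We write $\e=\ee^t$ and call $t$ the \emph{time}. For $p\in A$, let $\theta_p(t)$ be the angle of the part of $\partial B(p,\e)$ that lies in the Voronoi cell of $p$. Each $\theta_p$ is continuous and non-increasing. With $\Theta_A=\sum_p\theta_p$, the derivative of the area of $\{d\le\e\}$ with respect to $\e^2$ is $\Theta_A/2$. The corresponding sectors do not overlap, so
\begin{equation}\label{eq:sectors}
\sum_{p\in A\cap B(x,10b)}\theta_p(t)\le C\qquad(x\in\R^2,\ t\ge0).
\end{equation}

A \emph{corner} at time $t$ is a point $x$ with $d(x)=\e$ and exactly two nearest points $p,q$. Its \emph{angle} $\ph\in(0,\pi/2]$ is defined by $|p-q|=2\e\sin\ph$. As $t$ increases, the corner moves along a Voronoi edge with speed $\e/\cos\ph$, and $\ph'=-\tan\ph$. It shortens each of the two adjacent arcs at the angular rate $\tan\ph$. Thus
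\begin{equation}\label{eq:drop}
\Theta_A(t_1)-\Theta_A(t_2)=2\int_{t_1}^{t_2}\sum_{\text{corners}}\tan\ph\,dt=\int\frac{|p-q|}{d^2}\,d\mathcal H^1,
\end{equation}
where the last integral runs over the parts of the Voronoi edges on which $t_1\le\log d\le t_2$.

For $K\ge2$, call $x$ \emph{$K$-critical} if $\dist(x,\conv\Pi(x))\le d(x)/K$. A corner which is not $K$-critical has $1/\cos\ph<K$. Away from $K$-critical points only one kind of event occurs. At a Voronoi vertex the nearest points lie on an open half circle, and the corners between consecutive nearest points \emph{merge} into one corner, whose angle is the sum of theirs. We take all functions of time to be right-continuous.

\begin{lem}\label{lem:critical}
The values in $[1,b]$ which $d$ takes at $K$-critical points of a disc of radius $10b$ can be covered by $CK$ intervals of length $CK^{-2}$. The constant does not depend on $A$.
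\end{lem}

\begin{proof}
Such a point has two nearest points at distance at least $1$ from each other. Cover the concentric disc of radius $11b$ by boundedly many squares of diameter $1/10$. Let $Q,Q'$ be two of them at distance at least $4/5$, both meeting $A$. The function $\dist(\cdot,A\cap Q)^2-\dist(\cdot,A\cap Q')^2$ is piecewise affine, with gradients of the form $2(q'-q)$, $q\in Q$, $q'\in Q'$. These lie within an angle $\pi/4$ of a fixed direction, so its zero set is a $1$-Lipschitz graph. Hence the points in question are covered by $CK$ discs of radius $1/K$.

Let $x,y$ be two of the points in one such disc. Choose a convex combination $z=\sum\lambda_ip_i$ of points of $\Pi(x)$ with $|x-z|\le b/K$. Then
\[
d(y)^2\le\sum\lambda_i|y-p_i|^2=d(x)^2+2(y-x)\cdot(x-z)+|y-x|^2\le d(x)^2+CK^{-2},
\]
and the same holds with $x$ and $y$ exchanged.
\end{proof}

The following fact is seen by averaging over intervals of length $\sqrt{\delta/a}$. Suppose that $f(t)+at$ is non-decreasing, $f_0$ is $a$-Lipschitz, and $|\int_I(f-f_0)|\le\delta$ for all subintervals $I$ of the domain. Then
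\begin{equation}\label{eq:tauber}
|f-f_0|\le2\sqrt{a\delta}\quad\text{at distance at least }\sqrt{\delta/a}\text{ from the end points.}
\end{equation}

Now put $A_n=\{r^{-n}S_w(0)\mid w\in\Lambda_{2n}\}$ and $\omega_n=r^{nD}$. The set $A_n$ is an $r^n$-dense subset of $r^{-n}F$. If $W\in C^2$, put $\Theta(t)=\ee^{-t}W'(\ee^t)$. Then Lem.~\ref{lem:renewal} and \eqref{eq:tauber}, used in the variable $\e^2$, give
\begin{equation}\label{eq:Theta}
\omega_n\Theta_{A_n}(t)=\Theta(t)+O(\ee^{-\kappa n})\quad\text{locally uniformly in }t.
\end{equation}

\subsection{Necks}\label{sec:necks}

A \emph{neck} is a pair of distinct points $p,q\in F$ such that the closed disc with diameter $[p,q]$ lies in $O$ and meets $F$ only in $p$ and $q$.

\begin{lem}\label{lem:neck}
If $F$ has a neck, then $W\notin C^2$.
\end{lem}

\begin{proof}
Write $p=x_0-\e_0e$ and $q=x_0+\e_0e$ with $|e|=1$. Consider the square of points $x=x_0+y$ with $|y\cdot e|,|y\cdot e^\perp|\le\rho$, and let $d$ be the distance to a $\rho^2$-dense finite subset of $F$. As $\rho\to0$, all nearest points of $x$ tend to $p$ or to $q$. For $p',q'\in F$ tending to $p$ and $q$ respectively,
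\[
|x-p'|^2\ge\e_0^2+2\e_0\,y\cdot e-o(\rho),\qquad|x-q'|^2\ge\e_0^2-2\e_0\,y\cdot e-o(\rho).
\]
Moreover, $d(x)^2\le\e_0^2-2\e_0|y\cdot e|+O(\rho^2)$. So on the side $y\cdot e=\rho$ all nearest points are close to $q$, and on the opposite side they are close to $p$. Every segment crossing the square in direction $e$ therefore contains a point with nearest points of both kinds, and there $d=\e_0+o(\rho)$. The Voronoi edges formed by such points have total length at least $2\rho$, and contribute at least $c\rho$ to \eqref{eq:drop}.

For large $n$, the Voronoi diagram of $A_n$ contains an isometric copy of this picture in each of the disjoint sets $r^{-n}S_wO$ with $k_w=n$. If $W$ were $C^2$, then by \eqref{eq:count} and \eqref{eq:Theta} the $C^1$ function $\Theta$ would drop by $c\rho$ on an interval of length $o(\rho)$ around $\log\e_0$. This is impossible.
\end{proof}

\subsection{Systems of subexponential type}\label{sec:subexp}

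\begin{thm}\label{thm:subexp}
If $D$ is not an integer and the system is of subexponential type, then $W\notin C^6$.
\end{thm}

\begin{proof}
Suppose that $W\in C^6$, and put $M=(\Theta'+\Theta'')/2$. Fix $t_*\in(0,\log b)$. We let $n\to\infty$ along a sequence with $\log\pp(3n)=o(n)$. We write $f\lesssim g$ or $f=\Ot(g)$ if $|f|\le\ee^{o(n)}g$.

Call $(\Pa(v),L_v)$ the \emph{class} of $v$. By \eqref{eq:reset}, the inner words of length at most $3n$ fall into $\lesssim1$ classes. For $v\in\Lambda_n$ put $x_v=r^{-n}S_v(0)$. The class of $v$ determines $A_n\cap B(x_v,100b)$ up to translation, and $\Pa(v)$ and $k_v$ determine it up to isometry. Corners always refer to $A_n$.

\emph{Step 1. An interval without critical values.}
Let $K\lesssim1$ be $n$ times the number of classes. Apply Lem.~\ref{lem:critical} once for each class. We find an interval $J$ of length $K^{-2}$, within $O(1/n)$ of $t_*$, such that no disc $B(x_v,10b)$ with $v\in\Lambda_n$ inner contains a $K$-critical point $x$ with $\log d(x)\in J$. In these discs, corners move by less than $b$ during $J$.

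Let $v\in\Lambda_n$ be inner. A \emph{tree at $v$} consists of a corner in $B(x_v,5b)$ at the final time of $J$, together with all corners at times in $J$ which lead to it. Put
\[
T(t)=\omega_n\sum\tan\ph,\qquad\Phi(t)=\omega_n\sum\ph,
\]
where the sums run over the corners at time $t$ which belong to some tree. The function $\Phi$ is continuous, with $\Phi'=-T$. The nearest points of any other corner lie in pieces which are not inner. By \eqref{eq:old}, \eqref{eq:sectors}, \eqref{eq:drop} and \eqref{eq:Theta},
\[
\int_I(T+\Theta'/2)\,dt=O(\ee^{-\kappa n})\qquad\text{for all intervals }I\subset J.
\]

For the trees at a given $v$, the sum $\sum\ph$ is non-increasing, and $\int_J\sum\tan\ph\,dt\le C$ by \eqref{eq:sectors}. Since $\tan\ph\le K\ph$, on the last three quarters of $J$ we get
\begin{equation}\label{eq:local}
\sum_{\text{trees at }v}\tan\ph\lesssim1,
\end{equation}
and thus $T\lesssim1$. The function $T$ jumps only upwards, and $T'\ge-K^2T$ between jumps. So \eqref{eq:tauber} applies. Put $g(\ph)=\tan\ph-\ph$. With a smaller $\kappa$, which is fixed from now on, we obtain on the middle third $J'$ of $J$
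\begin{equation}\label{eq:G}
\begin{gathered}
T=-\Theta'/2+O(\ee^{-\kappa n}),\\
G:=\omega_n\sum g(\ph)=T-\Phi=-(\Theta+\Theta')/2+\mathrm{const}+O(\ee^{-\kappa n}).
\end{gathered}
\end{equation}

\emph{Step 2. Merges are small.}
Fix $\sigma\in(0,1/2)$ with $r^{-\sigma D}\le\ee^{\kappa/2}$. Call $v\in\Lambda_n$ \emph{young} if $v=v'v_0u$ with $k_u\le\sigma n$. Call $v$ \emph{regular} if all words of $\Lambda_n$ whose rescaled pieces meet $B(x_v,10b)$ are young. A tree is regular if it is a tree at a regular word. By \eqref{eq:old} and \eqref{eq:local}, the other trees contribute $\Ot(\ee^{-\kappa\sigma n})$ to $G$.

Consider a merge at a time in $J'$ in a tree at a young word $v'v_0u$. By \eqref{eq:reset}, the same merge occurs at the same time at every word $v''v_0u$ with $k_{v''}=k_{v'}$. This gives at least $cr^{-(1-\sigma)nD}$ different merges. By \eqref{eq:G}, the jumps of $T$ are $O(\ee^{-\kappa n})$. So if the incoming corners are split into two groups of total angles $\alpha$ and $\beta$, then
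\[
\alpha\beta(\alpha+\beta)\le\tan(\alpha+\beta)-\tan\alpha-\tan\beta\le C\ee^{-\kappa n/2}.
\]
Let $\eta=\ee^{-\gamma n}$, where $\gamma>0$ is so small that $C\ee^{-\kappa n/2}$, $\ee^{-\kappa\sigma n}$ and $r^n$ are at most $\eta^{20}$. Suppose that the outgoing angle is at least $\eta/2$. Then the two groups cannot both carry a third of it. So one incoming corner carries more than a third, and hence all but $O(\eta^{18})$. We call this corner \emph{dominant}.

\emph{Step 3. The motion of a corner.}
Put $\zeta=\eta^3$ and $\rho=\zeta^2$. Follow a corner $x(t)$ of a regular tree during a subinterval of $J'$ on which $\ph\ge\eta/2$. It is dominant at each of its merges. On each of its two sides it has a nearest point $p(t)$. Let $\psi(t)\in\R$ be the polar angle of $x(t)-p(t)$, with the sign chosen so that $\psi'=\tan\ph$ between merges.

Suppose that a merge absorbs the angle $\beta$ on this side. Then $\psi$ jumps down by $2\beta$, and $p$ jumps along a chord of length $2\e\sin\beta$ of the circle $\partial B(x,\e)$. Let $H(t)$ be the sum of the sizes of the jumps of $\psi$ up to time $t$. Indexing the sides by $1,2$, we have
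\begin{equation}\label{eq:psi}
\psi_i=\mathrm{const}+\int\tan\ph\,dt-H_i,\qquad2\ph=\mathrm{const}-\psi_1-\psi_2.
\end{equation}
As $\int\tan\ph\,dt\le K|J|\le1$, both $H$ and the oscillation of $\psi$ are bounded.

Cut the time interval into consecutive stretches on which $H$ increases by an amount in $[\rho,2\rho]$, and a last stretch on which it increases by less than $\rho$. A stretch other than the last is \emph{straight} if $\psi$ oscillates on it by at most $\zeta$. Otherwise $\int\tan\ph\,dt>\zeta$ on it. Hence
\begin{equation}\label{eq:curved}
H\text{ increases by at most }3\zeta\text{ on all non-straight stretches together.}
\end{equation}

Let $p$ be the nearest point at the start of a straight stretch, and let $\nu$ be the unit vector from $p$ towards the corner. With $X=r^{-n}F$ we have:
\begin{enumerate}[label=(\alph*)]
\item a segment of length $\rho/2$, starting at $p$ and orthogonal to $\nu$, lies within $C\zeta\rho$ of $X$;
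\item $(y-p)\cdot\nu\le C\zeta\rho$ for all $y\in X\cap B(p,10\rho)$.
\end{enumerate}
Indeed, (a) follows from the chain of nearest points, whose steps are $O(\eta^{18})$. Property (b) holds because the open disc of radius $\e\ge1$ around the corner misses $A_n$.

Take two pairs $(p,\nu)$ and $(p',\nu')$ satisfying (a) and (b). Suppose that $|p-p'|\le\rho/100$, and that the normals and the directions of the segments differ by at most $1/100$. Each segment lies behind the line of the other, up to an error $C\zeta\rho$, and they overlap along a length at least $\rho/4$. So $|\nu-\nu'|\le C\zeta$.

Choose $\ell$ with $r^\ell\le\rho<r^{\ell-1}$. By regularity, $p$ lies in the rescaled piece of an inner word of $\Lambda_{n+\ell}$. We have just shown that the vectors $\nu$ arising in such a piece lie in boundedly many arcs of length $C\zeta$, and these arcs can be chosen to depend only on the class of the word. Hence there is a closed $2\pi$-periodic set $\mathcal N\subset\R$, the same for all corners, which contains $\psi(t)$ throughout every straight stretch and consists of $\lesssim1$ intervals of length $C\zeta$ per period.

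If $t<t'$ and $\psi(t')<\psi(t)$, then every value in between is jumped over. Jumps on straight stretches cover only points of $\mathcal N$. With \eqref{eq:curved} and \eqref{eq:psi} we get
\begin{equation}\label{eq:monotone}
\psi(t')\ge\psi(t)-\Ot(\zeta),\qquad\ph(t')\le\ph(t)+\Ot(\zeta)\qquad(t<t').
\end{equation}

Let $t_0$ be the left end point of $J'$. Call a corner of a regular tree \emph{large} if $\ph(t_0)\ge\eta$, and follow it through $J'$. As $\ph'\ge-K\ph$, its angle stays above $\eta/2$. So two large corners do not merge. Any other corner of a regular tree has angle less than $2\eta$, as one sees by tracing it back along dominant corners and using \eqref{eq:monotone}. By \eqref{eq:local}, these other corners contribute $\Ot(\eta^2)$ to $G$, and there are $\lesssim1/\eta$ large corners at each regular word.

\emph{Step 4. An analytic approximation.}
Consider a large corner, one of its sides, and a component of $\mathcal N$ which is visited by $\psi$. We call the infimum and the supremum of the times of visit \emph{switching times}. Each large corner has $\lesssim1$ of them.

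Pick one regular word from each class which contains one. By \eqref{eq:local}, the sum of $\ph(t_0)$ over all large corners at these words is $\lesssim1$. Put $h=\eta^{1/2}$. By averaging, there is an interval $J''=[t_1,t_1+h]\subset J'$ such that those of them which have a switching time in $J''$ satisfy $\sum\ph(t_0)\lesssim h$. The same bound then holds at every regular word. In total, the corners which switch in $J''$ therefore satisfy
\begin{equation}\label{eq:switch}
\omega_n\sum\ph(t_0)^3\lesssim h^3.
\end{equation}

Take a large corner which does not switch in $J''$, and one of its sides. If $\psi$ meets $\mathcal N$ during $J''$, then it is constant on $J''$ up to $\Ot(\zeta)$, by \eqref{eq:monotone}. If not, then $H$ is constant on $J''$ up to $3\zeta$, by \eqref{eq:curved}. Let $\chi\in\{0,1,2\}$ be the number of sides of the second kind. Then \eqref{eq:psi} gives
\[
\ph(t)=\ph(t_1)-\frac\chi2\int_{t_1}^t\tan\ph+\Ot(\zeta)\qquad(t\in J'').
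\]
The equation $\hat\ph'=-\frac\chi2\tan\hat\ph$ with $\hat\ph(t_1)=\ph(t_1)$ is solved by
\[
\sin\hat\ph(t)=s\,\ee^{-\chi(t-t_1)/2},\qquad s=\sin\ph(t_1).
\]
Since $K^2h\le1$, Gronwall's inequality yields $\ph-\hat\ph=\Ot(\zeta)$ on $J''$.

For a corner which switches in $J''$, define $\hat\ph$ in the same way with $\chi=0$. Then $\ph-\hat\ph=\Ot(h\ph(t_0)+\zeta)$ by \eqref{eq:monotone}. As $g'=\tan^2$, it follows that $g(\ph)-g(\hat\ph)=\Ot(h\ph(t_0)^3+\zeta)$.

Let $\widehat G=\omega_n\sum g(\hat\ph)$, summed over all large corners. Using \eqref{eq:switch} and $\zeta/\eta=\eta^2=h^4$, we obtain $G=\widehat G+\Ot(h^4)$ on $J''$. By \eqref{eq:G}, the function $f=\widehat G+(\Theta+\Theta')/2-\mathrm{const}$ is $\Ot(h^4)$ on $J''$. By \eqref{eq:local}, its fourth derivative is $\Ot(1)$. Comparing $f$ with its cubic Taylor polynomial gives $f^{(j)}(t_1)=\Ot(h^{4-j})\to0$ for $j=1,2,3$.

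\emph{Step 5. Convexity.}
Write $(1-x)^{-3/2}=\sum_{l\ge0} c_lx^l$, so that $c_l>0$, $c_0=1$ and $c_1=3/2$. Then
\[
-\widehat G'(t)=\omega_n\sum\frac\chi2\tan^3\hat\ph
=\omega_n\sum\frac\chi2\sum_{l\ge0}c_ls^{3+2l}\,\ee^{-\chi(3+2l)(t-t_1)/2}.
\]
This equals $\int\ee^{-\lambda(t-t_1)}d\mu_n(\lambda)$ for a positive measure $\mu_n$ on $\{3/2\}\cup[5/2,\infty)$. By Step 4,
\[
\int\lambda^j\,d\mu_n\longrightarrow(-1)^jM^{(j)}(t_*)\qquad(j=0,1,2).
\]
Hence $M\ge0$, $M'\le0$ and $MM''\ge(M')^2$ at $t_*$. The functions $\Theta$ and $M$ are multiplied by $b^{-D}$ when $t$ increases by $\log b$. So the three inequalities hold on all of $\R$.

If $M\equiv0$, then $\Theta$ is a linear combination of $1$ and $\ee^{-t}$. The scaling then forces $D=1$ or $\Theta\equiv0$, and the latter means $D=2$. Both are excluded. Thus $M>0$ everywhere. The function $\log M(t)+Dt$ is convex and periodic, so $M(t)=c\,\ee^{-Dt}$.

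Consequently $\int(\lambda-D)^2d\mu_n\to0$, while the mass of $\mu_n$ tends to $M(t_*)>0$. As $D<2$, this forces $D=3/2$, $\mu_n(\{3/2\})\to M(t_*)$ and $\mu_n(\{5/2\})\to0$. Summing over the corners with $\chi=1$, we have
\[
\mu_n(\{3/2\})=\tfrac12\omega_n\sum s^3,\qquad\mu_n(\{5/2\})=\tfrac34\omega_n\sum s^5,\qquad\omega_n\sum s\le T(t_1)\le C.
\]
This contradicts $(\sum s^3)^2\le\sum s\,\sum s^5$.
\end{proof}

\section{Rigidity of patches}\label{sec:rigid}

We say that $F$ has a \emph{straight side} if some line segment contained in $F$ lies on the boundary of $\conv F$. Segments are always non-degenerate. We use the following two conditions.
\begin{enumerate}[label=(\Alph*)]
\item\label{it:A} \emph{Geometry.} Either $F$ contains no line segment, or $F$ is connected and has no straight side.
\item\label{it:B} \emph{Arithmetic.} Either $L_1,\dots,L_N$ generate a discrete subgroup of $GL_2(\R)$, or the affine maps $S_i$ have algebraic coefficients.
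\end{enumerate}
In Sec.~\ref{sec:turning} we show that without necks and straight sides, nearby points of $F$ cannot be separated locally. In Sec.~\ref{sec:sliding} we show that exponential growth of $\pp$ makes some pieces slide against others. The two facts are played off against each other in Sec.~\ref{sec:rigidthm}.

\subsection{Bounded turning}\label{sec:turning}

\begin{lem}[cf.\ \cite{Mattila}]\label{lem:arc}
Let $Y$ be a finite union of similar copies of $F$. If $Y$ contains a non-constant Lipschitz curve, then $F$ contains a segment. If moreover every point of the curve lies on the boundary of an open disc that misses $Y$, then $F$ has a straight side.
\end{lem}

\begin{proof}
Magnify around a point where the curve has a non-zero derivative. At each scale, the relevant part of $Y$ is covered by boundedly many pieces of comparable size. Along a subsequence these converge to finitely many similar copies of $F$, which cover a segment of the tangent line. By Baire's theorem one of them contains a subsegment. In the second case the disc converges to an open half plane which is bounded by the tangent line and misses all the copies.
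\end{proof}

\begin{lem}\label{lem:turning}
Suppose that $F$ has no neck and no straight side. Then there is a constant $C_*>1$ with the following property. If $B(x,C_*\rho)\subset O$, and $F\cap B(x,C_*\rho)$ is the union of two disjoint compact sets, then at most one of them meets $B(x,\rho)$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence of constants $C_*\to\infty$, with compact sets $X',X''$. Choose $p\in X'$ and $q\in X''$ which minimise $|p-q|/(C_*\rho-|p-x|)$, and put $\delta=|p-q|$. The minimum is at most $2/(C_*-1)$. So $B(p,20\delta)\subset B(x,C_*\rho)$, and inside $B(p,20\delta)$ the distance between $X'$ and $X''$ is at least $(1-o(1))\delta$.

Take $n$ with $r^n\le\delta/10<r^{n-1}$. Each piece from $\Lambda_n$ which meets $B(p,10\delta)$ lies in $X'$ or in $X''$. Move $p$ to $0$, magnify by $1/\delta$ and pass to a subsequence. The two groups of pieces converge to finite unions $Y',Y''$ of similar copies of $F$, with $\dist(Y',Y'')=1$. The compact set
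\[
E=\{(p,q)\in Y'\times Y''\mid|p-q|=1\}
\]
contains a point $(0,q_0)$.

Suppose that the component of $(0,q_0)$ in $E$ is not a single point. Then $E$ contains arbitrarily small non-degenerate continua through $(0,q_0)$. One of the two projections $\Gamma$ of such a continuum is non-degenerate, say the first. For $(p,q),(\tilde p,\tilde q)\in E$ we have $|\tilde p-q|\ge1$, which means $(\tilde p-p)\cdot(q-p)\le|\tilde p-p|^2/2$. The symmetric inequality holds as well. So all chords of $\Gamma$ are almost orthogonal to $q_0$, and $\Gamma$ is a Lipschitz graph. Each of its points lies on the boundary of an open unit disc missing $Y'$. This contradicts Lem.~\ref{lem:arc}.

Hence $(0,q_0)$ has a small compact neighbourhood $U\subset\R^4$ whose boundary misses $E$. Among the pairs in $U$ which come from the magnified sets $X'$ and $X''$, choose one with minimal $|p-q|$. These pairs accumulate on $E$, so they stay away from $\partial U$. Suppose that a third point $z$, say of $X'$, lies in the closed disc with diameter $[p,q]$. Then $|z-p|^2+|z-q|^2\le|p-q|^2$ and $|z-q|\ge1-o(1)$. So $z-p=o(1)$, and $(z,q)\in U$ contradicts the minimality. Thus we have found a neck, which is a contradiction.
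\end{proof}

\subsection{Sliding families}\label{sec:sliding}

Fix integers $1\le d\le T$. A \emph{block} is a pair $(\Pa,u)$, where $\Pa=\Pa(v)$ and $|u|=T$. Write $u=u^-u^+$ with $|u^+|=d$. Fix an enumeration $g_1=\mathrm{id},g_2,\dots,g_q$ of those elements of $\Pa(vu^-)$ which have a descendant in $\Pa(vu)$.

The \emph{type} of the block consists of $u^+$, $L_{u^-}$ and, for each $i$, the linear part of $g_i$ and its ancestor in $\Pa$. Its \emph{position} is $(g_i(0))_i\in(\R^2)^q$, and we use the maximum of the Euclidean norms on this space. For given $\Pa$ there are at most $(CT)^CN^d$ types. Type and position together determine $\Pa(vu)$.

An \emph{alternative} to $(\Pa,u)$ is a block $(\Pa,\tilde u)$ with the same type and a different position. If the positions differ by $z$, then the \emph{depth} of the alternative is the integer $\ell\ge-C$ with $r^{\ell+1}<|z|\le r^\ell$. Let $h(\Pa,u)$ be the minimum of $T$ and the number of different depths of alternatives.

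\begin{lem}\label{lem:blocks}
\begin{enumerate}[label={\rm(\roman*)}]
\item There is a constant $C_1$ such that, for given $\Pa$ and $h$, the blocks with $h(\Pa,u)=h$ lead to at most $(CT)^CN^dC_1^h$ patches $\Pa(vu)$.
\item Assume \ref{it:B} and $|v|\le2n$. Then all depths are at most a positive integer $M(T,n)$, which is independent of $n$ in the discrete case and is $O(T\log n)$ in the algebraic case.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $h=T$ it is enough that $C_1\ge N$. For $h<T$ we claim that a finite set $Z\subset(\R^2)^q$ has at most $C_1^h$ elements if each point sees the others at no more than $h$ depths. Let $\Delta>0$ be the diameter of $Z$. Every point has another one at distance at least $\Delta/2$. Split $Z$ into $C_1$ sets of diameter less than $r\Delta/2$. Within each of these, every point sees at most $h-1$ depths. The claim follows by induction.

(ii) We have $g_i=S_{u^-}^{-1}gS_w$ with $g\in\Pa$ and $|w|\le CT$. Let $L$ be the linear part of $g$, and let $\tilde w$ be the corresponding word for the alternative. Then
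\[
z_i=L_{u^-}^{-1}(L\alpha-\beta),\qquad\alpha=S_{\tilde w}(0)-S_w(0),\quad\beta=S_{\tilde u^-}(0)-S_{u^-}(0).
\]
The ratio of $L$ lies in $[r^k,1]$. In the discrete case $L$ therefore belongs to a finite set, and so does $z_i$ for given $T$.

In the algebraic case, regard $\alpha$ and $\beta$ as complex numbers. They lie in a fixed number field and have logarithmic height $O(T)$. Moreover, $L\alpha$ equals $\lambda\alpha$ or $\lambda\bar\alpha$, where $\lambda$ is a product of fixed algebraic numbers with integer exponents $O(n)$. We use Matveev's theorem \cite{Matveev}, see also \cite[Thm.~9.4]{BMS}. It states that if $\gamma_1,\dots,\gamma_j$ are non-zero elements of a number field of degree $\Delta$, and $e_1,\dots,e_j$ are integers with $\prod\gamma_i^{e_i}\ne1$, then
\[
\log\Big|\prod_i\gamma_i^{e_i}-1\Big|\ge-C(j,\Delta)\,\big(1+\log\max_i|e_i|\big)\prod_i\big(1+\operatorname{height}(\gamma_i)\big).
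\]
If $\alpha\beta\neq0$, apply this to $L\alpha/\beta$. By Liouville's inequality, each of $\alpha,\beta$ is zero or has modulus at least $\ee^{-CT}$. So $z_i=0$ or $|z_i|\ge\ee^{-CT\log n}$.
\end{proof}

\begin{prop}\label{prop:slide}
Assume \ref{it:B}, and suppose that the system is not of subexponential type. Then there are similarities $g_1,\dots,g_q$, vectors $z_1,\dots,z_q\in B_1$ with $z_1\ne z_2$, and a point $x_*\in B_1\cap g_1F\cap g_2F$ with the following property. For every $\tau\in[0,1]$ there is a sequence of inner words $v$, each with words $w_1,\dots,w_q\in\Lambda_{k_v}$, such that
\[
S_v^{-1}S_{w_i}\to g_i+\tau z_i\qquad\text{and}\qquad F\cap S_vB_{R-1}\subset\bigcup_iF_{w_i}.
\]
\end{prop}

\begin{proof}
There is $E>0$ such that, for infinitely many $n$, the words $v_0u$ with $|u|=n$ give at least $\ee^{En}$ patches. Choose $\beta>0$ with $(2C_1)^\beta\le\ee^{E/4}$, then a large integer $C_0$, and then a large integer $I$. For $i\le I$ define
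\[
d_1=I,\qquad T_i=C_0d_i,\qquad M_i=M(T_i,n),\qquad d_{i+1}=M_i+kT_i.
\]
By Lem.~\ref{lem:blocks}(ii), $d_{I+1}=o(n)$. We take $n$ as above, large in terms of $I$. Given $u$, put $v_j=v_0u_1\cdots u_j$, $k(j)=k_{v_j}$ and $\Pa_j=\Pa(v_j)$. We refer to $j$ as the time.

\emph{Step 1. A word with many alternatives.}
For $i\le I$ and $0\le a<T_i$, cut $u$ into blocks with parameters $(d_i,T_i)$, starting after $a$ letters. At most $2T_i$ letters are left over. Consider the words $u$ for which the sum of $h$ over these blocks is at most $\beta n$. By Lem.~\ref{lem:blocks}(i), they lead to at most
\[
N^{2T_i}\big((CT_i)^CN^{d_i}\big)^{n/T_i}\,2^{\beta n+n/T_i}\,C_1^{\beta n}\le\ee^{En/2}
\]
patches $\Pa_n$. There are only $o(n)$ pairs $(i,a)$. So we can fix a word $u$ for which the sum exceeds $\beta n$ for all $i$ and $a$.

\emph{Step 2. Many alternatives at one scale.}
Call a time $j$ \emph{$i$-stable} if $d_i\le j\le n-M_i$ and every element of $\Pa_{j-d_i}$ with a descendant in $\Pa_j$ also has one in $\Pa_{j+M_i}$. For fixed $j'$, the set of elements of $\Pa_{j'}$ with a descendant in $\Pa_{j'+\ell}$ decreases at most $m$ times as $\ell$ grows. The intervals $[d_i,d_i+M_i]$ do not overlap. So there are at most $mn+o(n)$ pairs $(i,j)$ with $j$ not $i$-stable. As $I$ is large, for at least half of the indices $i$ at most $\beta n/4$ times are not $i$-stable.

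For each such $i$, choose $a$ so that at most $\beta n/(4T_i)$ blocks end at a time which is not $i$-stable. These blocks contribute at most $\beta n/4$ to the sum of $h$. As $C_0$ is large, the depths below $2kd_i$ contribute at most $\beta n/4$ too. There remain at least $\beta n/2$ pairs which consist of a block, ending at an $i$-stable time $j$, and a depth $\ell\in[2kd_i,M_i]$ of one of its alternatives. Assign to such a pair the \emph{scale} $k(j-d_i)+\ell\in[1,2kn]$.

Taking all these $i$ together, we find a scale $s$ which is assigned to at least $Q=\lfloor\beta I/(8k)\rfloor$ pairs. Keep $Q$ of them, each with an alternative of the given depth. A block with index $i$ and scale $s$ runs through times $j$ with
\[
s-d_{i+1}\le k(j)\le s-kd_i.
\]
So the $Q$ blocks do not overlap. For different $i$ this follows from these bounds, and for equal $i$ they are different blocks of one partition.

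\emph{Step 3. Replacing blocks.}
Put $Q'=\lfloor\sqrt Q\rfloor$. Let $j_*$ be the last time with $\lambda:=r^{s-k(j_*)}\le1/Q'$. Then $\lambda Q'\ge r^k$, and all $Q$ blocks have ended by time $j_*$.

Consider one of the blocks, running from time $j$ to time $j+T$. A word $w$ in a patch at a time $\ge j+T$ factors as $w=w^1w^2w^3$, where $w^1$ and $w^1w^2$ are its ancestors at the times $j$ and $j+T-d$. The alternative provides a word $\tilde w^2$ with $L_{\tilde w^2}=L_{w^2}$. Replacing $w^2$ by $\tilde w^2$ changes $S_w$ by a constant vector. Since linear parts are preserved, the changes caused by different blocks add up. Relative to the change of the central word, one block moves each piece by at most $r^s$.

For a set $\mathcal E$ of at most $Q'$ of the blocks, let $w^{\mathcal E}$ be the word obtained by making the replacements in $\mathcal E$. At every time $j\le j_*$ which is not inside a block, and for $w\in\Pa_j$, the maps $S_{v_j^{\mathcal E}}^{-1}S_{w^{\mathcal E}}$ and $S_{v_j}^{-1}S_w$ differ by a vector of length at most $1$. We claim that at these times
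\begin{equation}\label{eq:complete}
\text{every word of }\Lambda_{k(j)}\text{ whose piece meets }S_{v_j^{\mathcal E}}B_{R-1}\text{ is }w^{\mathcal E}\text{ for some }w\in\Pa_j.
\end{equation}

We argue by induction, passing over one unchanged letter or one replaced block at a time. The ancestor of the given word at the previous time $j$ is $w^{\mathcal E}$ with $w\in\Pa_j$, so the word is $w^{\mathcal E}w'$. Undoing the earlier replacements moves its rescaled piece by at most $1$. For an unchanged letter this shows $ww'\in\Pa_{j+1}$. For a replaced block with alternative $\tilde u$ it shows $ww'\in\Pa(v_j\tilde u)$. In that case $w'=\tilde w^2w^3$, where $w\tilde w^2$ is one of the enumerated elements of the alternative. So the given word is $(ww^2w^3)^{\mathcal E}$. The bound on the displacement now shows $ww^2w^3\in\Pa_{j+T}$, which proves \eqref{eq:complete}.

\emph{Step 4. The limit.}
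Write $\Pa_{j_*}=\{g_1=\mathrm{id},\dots,g_q\}$. The $l$-th block translates $g_i$ by a vector $\lambda z_i^l$, where $z_1^l=0$ and $|z_i^l|\le1$. Let $j'$ be the first time with $k(j')\ge s$, and put $x_*=S_{v_{j_*}}^{-1}S_{v_{j'}}(0)\in F$.

By stability, the element at which the two positions of the $l$-th block differ most has a descendant in $\Pa_{j'}$. So there is an index $i(l)$ with
\[
|z_{i(l)}^l|>r\qquad\text{and}\qquad\dist(x_*,g_{i(l)}F)\le R\lambda.
\]
By the pigeonhole principle, $Q'$ of the blocks have the same index $i(l)$, say $2$, and have vectors $z^l$ which differ by $o(1)$ as $I\to\infty$.

Let $I\to\infty$ along a subsequence on which $q$ is constant and $g_i$, $x_*$ and $\lambda Q'z_i^l$ converge. Call the last limit $z_i$. Then $z_1=0$ and $|z_2|\ge r^{k+1}$. For $\tau\in[0,1]$, let $\mathcal E$ consist of $\lfloor\tau Q'\rfloor$ of the chosen blocks. The words $v=v_{j_*}^{\mathcal E}$ begin with $v_0$, and by \eqref{eq:complete} they have the required properties.
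\end{proof}

\subsection{The rigidity theorem}\label{sec:rigidthm}

\begin{thm}\label{thm:rigid}
Assume \ref{it:A} and \ref{it:B}. If $F$ has no neck, then the system is of subexponential type.
\end{thm}

\begin{proof}
Suppose not, and take the family from Prop.~\ref{prop:slide}. Put $X_i(\tau)=g_iF+\tau z_i$. A \emph{contact} at $\tau$ is a point of $X_i(\tau)\cap X_j(\tau)$ with $z_i\ne z_j$. Thus $x_*$ is a contact at $0$.

Let $x\in X_i(\tau)\cap B_{R/2}$ be a contact at $\tau$, and let $\rho=|\tau'-\tau|>0$ be small. We claim that there is a contact at $\tau'$ in $B(x,4C_*\rho)$. Otherwise, the union of the sets $X_j(\tau')$ with $z_j=z_i$ and the union of the remaining ones are disjoint in that disc. Both unions meet $B(x,\rho)$. For the approximating words $v$, this splits $S_v^{-1}F\cap B(x,2C_*\rho)$ into two disjoint compact sets which both meet $B(x,2\rho)$. As $S_vB_R\subset O$, this contradicts Lem.~\ref{lem:turning}.

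Start at $x_*$, take smaller and smaller steps in $\tau$, and apply the Arzel\`a--Ascoli theorem. This gives a Lipschitz curve of contacts $x(\tau)$. By Baire's theorem, on some open interval of parameters it lies in $X_i(\tau)\cap X_j(\tau)$ for one pair with $e=z_j-z_i\ne0$. Fix $\tau_1$ in that interval. The Lipschitz curves
\[
y_i(\tau)=x(\tau)-(\tau-\tau_1)z_i\in X_i(\tau_1),\qquad y_j(\tau)=x(\tau)-(\tau-\tau_1)z_j\in X_j(\tau_1)
\]
differ by $(\tau-\tau_1)e$. So there is no interval on which both are constant. By Lem.~\ref{lem:arc}, $F$ contains a segment.

By \ref{it:A}, $F$ is therefore connected and has no straight side. In particular it is not contained in a line. For all but at most one $\tau$, the maps $g_i+\tau z_i$ and $g_j+\tau z_j$ are different, so they are approximated by different words. Passing to the limit in the open set condition, we get
\begin{equation}\label{eq:osc}
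X_i(\tau)\cap(g_jO+\tau z_j)=\emptyset\qquad\text{for all }\tau\in[0,1].
\end{equation}

Measure height orthogonally to $e$. Let $P\subset X_i(\tau_1)$ and $P'\subset X_j(\tau_1)$ be small pieces which contain $x(\tau_1)$. Their heights fill non-degenerate intervals. Suppose that the interiors of these intervals meet. Since $F\cap O$ is dense in $F$, some point of $P'\cap(g_jO+\tau_1z_j)$ has the same height as a point of $P$. A small change of $\tau$ makes the two points coincide, against \eqref{eq:osc}.

So all small pieces $P$ lie on one side of the line $x(\tau_1)+\R e$, and all small pieces $P'$ lie on the other side. The points $y_i(\tau)$ and $y_j(\tau)$ have the same height. Hence both lie on this line for $\tau$ near $\tau_1$, and one of them traces a segment. By Baire's theorem, a subsegment lies in a single piece $P$ or $P'$, and the line supports that piece. Thus $F$ has a straight side, which is a contradiction.
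\end{proof}

\section{Minkowski measurability}\label{sec:main}

We now combine Sec.~\ref{sec:volume} and \ref{sec:rigid}.

\begin{thm}\label{thm:main}
Let $F\subset\R^2$ be the attractor of a lattice system of similarities which satisfies the open set condition, and let its dimension $D$ be non-integer. Suppose that Conditions \ref{it:A} and \ref{it:B} hold, or that the system is of subexponential type. Then the multiplicatively periodic function $\e^{D-2}W(\e)$ is not of class $C^6$. In particular, $F$ is not Minkowski measurable.
\end{thm}

\begin{proof}
Suppose that $W\in C^6$. By Lem.~\ref{lem:neck}, $F$ has no neck. Under \ref{it:A} and \ref{it:B}, Thm.~\ref{thm:rigid} then shows that the system is of subexponential type. In either case we have a contradiction to Thm.~\ref{thm:subexp}. The last assertion follows from Lem.~\ref{lem:renewal}.
\end{proof}

\begin{rem}\label{rem:open}
A planar counterexample to Lapidus' conjecture can have no neck, and its number of patches must grow exponentially. It must also violate \ref{it:A} or \ref{it:B}. We do not exclude such sets. Pieces with straight sides can slide along each other, so the conclusion of Prop.~\ref{prop:slide} is then no contradiction. Without \ref{it:B}, extremely good approximations by relative rotation angles may invalidate the bound on depths in Lem.~\ref{lem:blocks}.
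\end{rem}

For a lattice system, the linear parts generate a discrete group if the orthogonal parts generate a finite group. They also do so if they are all powers of one linear map, for instance of a contraction with an irrational angle of rotation. Together with \cite{Gatzouras}, where non-lattice sets with the open set condition are shown to be Minkowski measurable, we obtain the following.

\begin{cor}[Lapidus' conjecture]\label{cor:iff}
Let $F\subset\R^2$ be a self-similar set of non-integer dimension which satisfies the open set condition and \ref{it:A}. Suppose that the similarities have algebraic coefficients, or that their orthogonal parts generate a finite group. Then $F$ is Minkowski measurable if and only if the system is non-lattice.
\end{cor}

The failure of smoothness also gives information on the complex dimensions of $F$ in the sense of \cite{LRZ}. These are the poles of the tube zeta function $\int_0^1\e^{s-3}V(\e)\,d\e$.

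\begin{cor}
In the setting of Thm.~\ref{thm:main}, the tube zeta function extends meromorphically to a half plane $\operatorname{Re}s>D-\kappa$ with $\kappa>0$, and it has infinitely many poles on the line $\operatorname{Re}s=D$.
\end{cor}

\begin{proof}
By Lem.~\ref{lem:renewal}, it differs from
\[
\int_0^1\e^{s-3}W(\e)\,d\e=\frac1{1-r^{s-D}}\int_r^1\e^{s-3}W(\e)\,d\e
\]
by a function which is holomorphic in such a half plane. At the points $s=D+2\pi\mathbf i j/\log b$, $j\in\mathbb Z$, the last integral gives the Fourier coefficients of $t\mapsto\ee^{(D-2)t}W(\ee^t)$, up to a constant factor. This function is not smooth, so infinitely many of them are non-zero.
\end{proof}

\end{document}
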